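# Singularities of the momentum resolved spectral function of the Luttinger model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The singularities of the one electron spectral function of the Luttinger model are determined at fixed momentum $k$ away from the Fermi point. The interaction is smooth and has a nonvanishing derivative of some order at zero momentum transfer. We prove that the usual power law at the sound line is then absent, as numerical work had suggested. It is replaced by infinitely many singularities, located where $n$ bosons of equal group velocity share the momentum. Their exponents are $\alpha+(n-1)/2$, with $\alpha$ the anomalous dimension, independently of $k$ and of the shape of the interaction, with or without spin. The amplitudes are given in closed form. In particular, and contrary to the expectation that no power law survives, the repulsive spinless model has an exact threshold law with exponent $\alpha$. We also obtain the limiting line shape for small $k$.

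## I. INTRODUCTION

Angle resolved photoemission from a quasi one-dimensional conductor probes the spectral function $\rho(k,\omega)$ at a finite distance $k$ from the Fermi point. Such data are usually compared with the power laws of the Tomonaga-Luttinger model [1–3]. For spinless electrons with sound velocity $v_0$ and anomalous dimension $\alpha$, the standard prediction is a singularity $(\omega-v_0k)^{\alpha/2-1}$ [4,5]. Its derivation requires a strictly linear boson dispersion, which an interaction of finite range does not in general produce.

Schönhammer and Meden [6] calculated the spectra at arbitrary $k$ for an interaction that is a step function of momentum. They found nonuniversal structure for $k$ beyond the step, together with the standard singularity at $v_0k$. For other interactions they obtained the line shape in the limit of large $k$ [7]. Meden [8] showed that curvature of the interaction changes the decay of the Green's function along $x=v_0t$, and asked whether the power laws at fixed $k$ survive.

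Markhof and Meden [9] studied this question numerically for *generic* interactions, meaning those with a nonzero derivative of some order at $q=0$. They reported strong evidence that the spectral function at $k\ne0$ is then not characterized by power laws.

The closest analytical work is that of Matveev [10], who treated a single spinless chiral branch, for which $\alpha=0$. He derived an integral equation for $\rho$ and the behaviour at the edges of the spectrum for two special dispersions $\varepsilon(q)$. He also identified features at the energies $n\varepsilon(k/n)$, without determining their form for $n\geq2$.

Here we solve the problem including the interaction between the branches and including spin. The expectation of Ref. [9] turns out to be right at $\omega=v_0|k|$, where $\rho$ has derivatives of every order. It fails elsewhere, since there are infinitely many singularities with the *universal* exponents $\alpha+(n-1)/2$. The main result is Eq. (20).

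Several ingredients have precedents. The picture of hard particles dressed by soft bosons underlies the mobile impurity approach [11]. Singularities due to excitations of equal velocity were analyzed for the XXZ chain by Kozlowski [12]. Singularities at equal partitions of a randomly broken interval were found by Derrida and Flyvbjerg [13]. The difficulty specific to our problem is the direction $x=v_0t$, where arbitrarily many soft bosons travel together and an expansion in the number of bosons fails.

Section II gives the thermodynamic limit. In Sec. III we control the soft bosons, starting from the $g_4$-model. The general spinless model is treated in Sec. IV and spin is added in Sec. V. Section VI contains a summary, and the auxiliary calculations are in two Appendices.

## II. SPINLESS MODEL IN THE THERMODYNAMIC LIMIT

We measure $k$ from $k_F$ and $\omega$ from the chemical potential, and use the inverse interaction range as the unit of momentum. We consider the inverse photoemission spectrum $\rho\equiv\rho_+^>$ of right movers. The photoemission spectrum is its mirror image.

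The couplings $g_2(q)$ and $g_4(q)$ are assumed to be smooth on $0\le q<\infty$, to decay at least like a power, and to satisfy the stability condition $2\pi v_F+g_4>|g_2|$. The bosons have energies $\varepsilon(q)=|q|\,v(|q|)$, where

$$
v=\sqrt{(v_F+g_4/2\pi)^2-(g_2/2\pi)^2},\qquad 1+2s^2=(v_F+g_4/2\pi)/v . \tag{1}
$$

With $a(q)=1+s^2(q)$ and $b(q)=s^2(q)$, the exact Green's function on a ring of length $L$ is (Eq. (12) of Ref. [6])

$$
iG^>(x,t)=\frac1L\exp\Big\{\frac{2\pi}{L}\sum_{q>0}\frac1q\Big[a\,e^{i(qx-\varepsilon t)}+b\,e^{-i(qx+\varepsilon t)}-2b\Big]\Big\}. \tag{2}
$$

A subscript $0$ on $v$, $a$ or $b$ denotes the value at $q=0$, and $\alpha=2b_0$.

Unless stated otherwise we assume that the dispersion is curved at some order $r\ge2$:

$$
\varepsilon(q)=v_0q-cq^r+O(q^{r+1}),\qquad c\neq0,\quad q\searrow0 . \tag{3}
$$

For $g_2=g_4$ this is exactly the genericity condition of Ref. [9]. We study energies $\omega<\Omega$, where $Q$ and $\Omega$ are any numbers such that

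$$
0<\varepsilon'(q)\neq v_0\quad\text{for }0<q\le Q,\qquad \Omega<\min_{q\ge Q}\varepsilon(q). \tag{4}
$$

Then $\varepsilon'-v_0$ and $v-v_0$ have the same fixed sign on $(0,Q]$.

For small $Q$, condition (4) follows from (3). If $v$ is strictly monotonic and $\varepsilon'>0$, it holds for every $Q$, and *all* energies are covered. For example, let $g_2=g_4=\pi v_F\gamma f(q)$. Differentiating $\varepsilon^2=v_F^2q^2(1+\gamma f)$ shows that all energies are covered for $f=e^{-q}$ if $-1<\gamma<2e^3$, and for $f=e^{-q^2}$ if $-1<\gamma<e^2$, with $\gamma\ne0$.

To take the limit $L\to\infty$, let $\mathrm{Im}\,t<0$ and use $2\pi/L\sim\exp[-(2\pi/L)\sum_{q>0}e^{-q}/q]$. The exponent in (2) becomes a convergent Riemann sum, and $2\pi iG^>$ tends to

$$
\mathcal G(x,t)=\int dk\,d\omega\,e^{i(kx-\omega t)}\rho(k,\omega)=\mathcal N\,\Phi_a(x,t)\,\Phi_b(-x,t). \tag{5}
$$

Here, with $h_0=h(0)$,

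$$
\Phi_h=\exp\int_0^\infty\frac{dq}{q}\big[h(q)e^{i(qx-\varepsilon t)}-h_0e^{-q}\big],\qquad
\mathcal N=\exp\int_0^\infty\frac{dq}q\big[\alpha e^{-q}-2b(q)\big]. \tag{6}
$$

The spectral weights are positive. By the continuity theorem for characteristic functions, the finite size spectra therefore converge to $\rho$ as measures in the $(k,\omega)$ plane.

The function $\Phi_h$ is the transform of a positive measure $R_h$ supported in $k,\omega\ge0$. It describes the total momentum and energy of a Poisson gas of bosons with intensity $h(q)dq/q$.

For $h_0>0$ this measure has an explicit form. The sum of the points of a Poisson process with intensity $h_0e^{-q}dq/q$ has density $k^{h_0-1}e^{-k}/\Gamma(h_0)$. The fractions $P_i=q_i/k$ are independent of the sum and follow the Poisson-Dirichlet law with parameter $h_0$ [14]. We apply Campbell's formula,

$$
\Big\langle\prod_i f(q_i)\Big\rangle=\exp\int (f-1)\,h_0e^{-q}\,dq/q ,
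$$

to $f=(h/h_0)e^{q+i(qx-\varepsilon t)}$. This gives

$$
R_h(k,\omega)=\frac{k^{h_0-1}}{\Gamma(h_0)}\Big\langle\prod_i\frac{h(kP_i)}{h_0}\;\delta\Big(\omega-\sum_i\varepsilon(kP_i)\Big)\Big\rangle_{h_0}. \tag{7}
$$

Bosons with $\varepsilon(q)>\Omega$ do not contribute for $\omega<\Omega$. Whenever real $t$ is used below, we therefore cut off $a$ and $b$ smoothly in $\Phi_a$ and $\Phi_b$, keeping $\mathcal N$ fixed. The cutoff equals one where $\varepsilon\le\Omega$ and vanishes for $q\ge Q$. This leaves $\rho$ *exactly* unchanged for $\omega<\Omega$, and makes all measures finite and their transforms smooth.

## III. THE SOUND LINE IN THE SPINLESS $g_4$-MODEL

For $g_2=0$ we have $a=1$, $b=0$ and $\mathcal N=1$. Equation (7) then gives, for any $g_4(q)$,

$$
\rho(k,\omega)=\Big\langle\delta\Big(\omega-\sum_i\varepsilon(kP_i)\Big)\Big\rangle_1 . \tag{8}
$$

This reflects the fact that the weights in Eq. (19) of Ref. [6] are the probabilities of the cycle types of a random permutation.

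The probability that all $P_i\le1/\xi$ is Dickman's function $\varrho_D(\xi)$, and $\ln\varrho_D(\xi)\sim-\xi\ln\xi$ for large $\xi$ [15]. For a step interaction with cutoff $k_c$, the delta peak at $v_0k$ thus has weight $\varrho_D(k/k_c)$. For $k_c<k<2k_c$ this equals the value $1-\ln(k/k_c)$ of Ref. [6].

Under condition (3) the soft bosons behave very differently. We show this for a general weight $h$, as needed later. Let $h$ be smooth and vanish for $q\geq\delta$, with $\delta$ so small that $\varepsilon^{(r)}\neq0$ on $[0,\delta]$. Differentiating (6) with respect to $x$ gives

$$
kR_h(k,\omega)=\int_0^\delta dq\,h(q)\,R_h\big(k-q,\omega-\varepsilon(q)\big). \tag{9}
$$

This is the integral equation of Ref. [10] with a weight inserted. Its kernel obeys

$$
\Big|\int_0^\delta dq\,h(q)e^{i(qx-\varepsilon t)}\Big|\le C\,(1+|x|+|t|)^{-1/r}. \tag{10}
$$

For $|x|\ge2|t|\max\varepsilon'$ this follows from one integration by parts. Otherwise it follows from van der Corput's lemma [16], which bounds such an integral by $C|t|^{-1/r}$ when the $r$th derivative of the phase is at least a constant times $|t|$ in modulus.

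By (10), the convolution in (9) maps the Sobolev space $H^\sigma(\mathbb R^2)$ into $H^{\sigma+1/r}$. It shifts momenta by at most $\delta$, and $1/k$ is smooth for $k>0$. Hence, if $R_h$ is locally in $H^\sigma$ for $k>j\delta$, it is locally in $H^{\sigma+1/r}$ for $k>(j+1)\delta$. Every finite measure belongs to $H^{-2}$, so induction gives

$$
R_h\in H^{m+2}_{\rm loc}\subset C^m\qquad\text{for } k>r(m+4)\,\delta . \tag{11}
$$

The essential point is that the factor $r(m+4)$ does not depend on $\delta$. At fixed $k$ we can reach any degree of smoothness by decreasing $\delta$.

In the $g_4$-model, a state containing a boson with $q\ge\delta/2$ has $|\omega-v_0k|$ bounded away from zero. Near the sound line $\rho$ therefore equals $R_h$, where $h$ is a cutoff equal to one on $[0,\delta/2]$. Since $\rho$ vanishes on one side of the line, (11) shows that it tends to zero *faster than any power* on the other side. This agrees with the saddle point estimate for $r=3$ in Ref. [10].

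Condition (3) cannot be replaced by strict monotonicity of $v$. Suppose that $d(q)=v_0-v(q)$ is increasing and equals $q^{\beta/q}$ for small $q$, with $\beta>0$. If $q_1$ is the largest boson momentum, then

$$
q_1d(q_1)\le v_0k-\omega\le k\,d(q_1).
$$

The weight within a distance $\eta$ of $v_0k$ thus lies between two values $\varrho_D(k/q)$, with $q$ determined by $kd(q)=\eta$ and by $qd(q)=\eta$. In both cases $(\beta/q)\ln(1/q)\sim\ln(1/\eta)$. The weight is therefore $\eta^{k/\beta+o(1)}$, and $\rho$ is unbounded for $k<\beta$.

## IV. SINGULARITIES FOR THE GENERAL SPINLESS MODEL

With $g_2\ne0$, left moving bosons can compensate the energy deficit of hard right moving ones. The sound line then need not be an edge of the spectrum. We therefore separate the contributions according to the direction $u=x/t$ in space-time.

We call an unordered collection of $n\ge1$ nonzero momenta a *cluster at* $(k,\omega)$ if

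$$
\varepsilon'(q_1)=\dots=\varepsilon'(q_n)\equiv u,\qquad \sum_jq_j=k,\qquad\sum_j\varepsilon(q_j)=\omega . \tag{12}
$$

It is *nondegenerate* if

$$
D=\sum_j\prod_{i\ne j}\varepsilon''(q_i)\neq0 . \tag{13}
$$

For $n=1$ we have $D=1$. For real analytic interactions and almost every $k$, all clusters are nondegenerate (Appendix B).

A nondegenerate cluster continues smoothly in $k$, and we write $E(k)$ for its energy. Let $\nu$ be the number of negative eigenvalues of the form $\sum\varepsilon''(q_j)z_j^2$ on the plane $\sum z_j=0$. Let $Z$ be the product of the factorials of the multiplicities of the $q_j$.

Fix $k_0\ne0$, $\omega_0<\Omega$ and an integer $m\geq0$. By (4) the momenta in a cluster have a common sign, so $\omega_0/|k_0|$ is a weighted mean of the $v(|q_j|)$. It follows that *no cluster lies on the sound line* $\omega=v_0|k|$.

At any other point, the same relation bounds the largest $|q_j|$ from below. This keeps $|u|$ away from $v_0$, which in turn bounds all $|q_j|$ from below. The clusters at $(k_0,\omega_0)$ therefore have bounded $n$ and form a compact set. This set is finite if all of them are nondegenerate.

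We use the standard notion of a *symbol* of order $d$. This is a smooth function of $(x,t)$ whose derivatives of order $l$ are $O((1+|x|+|t|)^{d-l})$. For $d\le0$, multiplying a Fourier transform by a symbol is a bounded operation on $H^\sigma$. The corresponding convolution kernel is smooth and rapidly decreasing away from the origin [16]. Applied to a finite measure, this operation therefore *preserves local Sobolev regularity*.

Appendix A shows the following. If $h$ vanishes for $q\ge\delta$, then on every closed cone that avoids the directions $u\in\varepsilon'([0,\delta])$ the function $\Phi_h$ is a symbol, and

$$
\Phi_h\sim[0+i(v_0t-x)]^{-h_0}\Big[1+\sum_{l\ge1}c_l(u)\,(it)^{-l}\Big] \tag{14}
$$

along each ray $x=ut$, with smooth real coefficients $c_l$.

*Directions close to $\pm v_0$.* Let $\zeta_\delta(q)$ be a smooth cutoff equal to one for $q\le\delta/2$ and zero for $q\ge\delta$. Choose $\delta$ as in Sec. III, with $r(m+4)\delta<|k_0|$.

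Write $1=\chi_++\chi_-+\chi_0$ with smooth functions of $(x,t)$ which, outside a bounded region, depend only on $u$. We take $\chi_\pm=1$ near $u=\pm v_0$. By (4), their supports can be made so narrow that they avoid $u=0$, all $\varepsilon'(q)$ with $\delta/2\le|q|\le Q$, and the velocities of all clusters at $(k_0,\omega_0)$. Now

$$
\chi_+\mathcal G=\Big\{\mathcal N\chi_+\,\Phi_b(-x,t)\,\exp\int\frac{dq}q\,a\,(1-\zeta_\delta)\,e^{i(qx-\varepsilon t)}\Big\}\;\Phi_{a\zeta_\delta}(x,t). \tag{15}
$$

On the support of $\chi_+$ the integral has no stationary point, so it decreases rapidly with all its derivatives. Together with (14), this shows that the curly bracket is a symbol of order $-b_0\le0$.

The measure $R_{a\zeta_\delta}$ is in $H^{m+2}$ near $(k_0,\omega_0)$. For $k_0>0$ this is (11), and for $k_0<0$ the measure vanishes there. Hence (15) contributes a $C^m$ function to $\rho$. Interchanging the two branches gives the same conclusion for $\chi_-\mathcal G$.

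*The remaining directions.* Choose a second, smaller cutoff $\delta'$ such that $\chi_\pm=1$ in a neighbourhood of $\pm\varepsilon'([0,\delta'])$. Define $w(q)=a(q)/q$ for $q>0$ and $w(q)=b(|q|)/|q|$ for $q<0$. Put $\tilde w=w\,[1-\zeta_{\delta'}(|q|)]$. Then

$$
\chi_0\mathcal G=M\sum_{n\ge0}\frac{W^n}{n!},\qquad W=\int_{-\infty}^\infty dq\,\tilde w(q)\,e^{i(qx-\varepsilon t)}, \tag{16}
$$

where $M=\mathcal N\chi_0\Phi_{a\zeta_{\delta'}}(x,t)\Phi_{b\zeta_{\delta'}}(-x,t)$. By (14), $M$ is a symbol of order $-1-\alpha$.

The term $n=0$ gives a contribution that is smooth away from $k=\omega=0$. Each factor $W$ carries an energy of at least $\varepsilon(\delta'/2)$. For sufficiently large $N$, the sum $\sum_{n>N}W^n/n!$ is thus the transform of a finite measure supported in $\omega>\Omega$. Its product with $M$ also gives a smooth contribution. Only *finitely many* terms remain.

In these terms we may restrict $u$ smoothly to a bounded interval, because $W$ decreases rapidly in the other directions. Substituting $x=ut$, the $n$th contribution to $\rho$ becomes $\int dt\,e^{i\omega t}I_n(k,t)/2\pi$, where

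$$
I_n=\frac{|t|}{2\pi\,n!}\int du\,d^nq\;M(ut,t)\prod_j\tilde w(q_j)\;e^{it\Psi},\qquad
\Psi=u\Big(\sum_jq_j-k\Big)-\sum_j\varepsilon(q_j). \tag{17}
$$

We cover the compact integration region by small patches. Where $\nabla\Psi\ne0$, repeated integration by parts in $(u,q)$ gives a smooth contribution. Where $\omega+\Psi\neq0$, integration by parts in $t$ does the same, because each derivative lowers the order of $M$. For $(k,\omega)$ near $(k_0,\omega_0)$, only the patches around the clusters at $(k_0,\omega_0)$ are left. On these all cutoffs equal one.

A cluster corresponds to $n!/Z$ stationary points of $\Psi$. The Hessian is the matrix $-\mathrm{diag}\,\varepsilon''(q_j)$ bordered by a row and a column of ones. Its determinant is $\pm D$ and its signature is $2\nu-(n-1)$.

For $D\ne0$, the stationary phase theorem with $k$ as a parameter [17] applies. Each stationary point contributes the value of the integrand times

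$$
(2\pi/t)^{(n+1)/2}\,|D|^{-1/2}\,e^{i\pi(2\nu-n+1)/4}.
$$

For real amplitudes the corrections form a series in $1/(it)$ with real coefficients. Inserting (14), a cluster contributes for $t\to+\infty$

$$
e^{i\pi\lambda}\,e^{-iE(k)t}\,(it)^{-1-\mu}\Big[A+\sum_{l\ge1}A^{(l)}(it)^{-l}\Big], \tag{18}
$$

with real $A^{(l)}(k)$ and with $\mu,\lambda,A$ as given in (21) and (22) below. Negative $t$ gives the complex conjugate. If the series is stopped at a high enough order, the remainder and its first $m$ derivatives in $k$ are $O(|t|^{-m-2})$. The remainder then contributes a $C^m$ function.

It remains to transform (18) back to $y=\omega-E(k)$. For $t>0$, the transform of $\Theta(\pm y)|y|^\mu/\Gamma(1+\mu)$ is $(\pm it)^{-1-\mu}$. For integer $\mu\geq0$, the transform of $y^\mu\ln|y|/\mu!$ is $-i\pi(it)^{-1-\mu}$. Up to a smooth function, $e^{i\pi\lambda}(it)^{-1-\mu}$ therefore corresponds to

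$$
S_{\mu\lambda}(y)=
\begin{cases}
\dfrac{|y|^\mu\,\big[\Theta(y)\sin\pi(\mu-\lambda)-\Theta(-y)\sin\pi\lambda\big]}{\Gamma(1+\mu)\,\sin\pi\mu}, & \mu\notin\mathbb Z,\\[3mm]
\dfrac{y^\mu}{\mu!}\Big[\Theta(y)\cos\pi\lambda-\dfrac{\sin\pi\lambda}{\pi}\ln|y|\Big], & \mu=0,1,2,\dots
\end{cases} \tag{19}
$$

This function is singular at $y=0$ for every $\lambda$, and it satisfies $S_{\mu+1,\lambda}=yS_{\mu\lambda}/(\mu+1)$. We have proved the following result.

*Assume (3) and (4), and let $k_0\neq0$ and $\omega_0<\Omega$. If no cluster at $(k_0,\omega_0)$ is degenerate, then for every $m$ there is a neighbourhood of this point in which*

$$
\boxed{\;\rho(k,\omega)=\sum_{\text{clusters}}\big[A(k)+yB(k,y)\big]\,S_{\mu\lambda}(y)+\rho_{\rm reg}(k,\omega),\qquad y=\omega-E(k).\;} \tag{20}
$$

*The sum runs over the finitely many clusters at $(k_0,\omega_0)$. The function $\rho_{\rm reg}$ is $C^m$, each $B$ is a polynomial in $y$ with smooth coefficients, and*

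$$
\mu=\alpha+\frac{n-1}{2},\qquad \lambda=\frac\nu2+a_0\Theta(u-v_0)+b_0\Theta(-u-v_0), \tag{21}
$$

$$
A=\frac{\mathcal N\,(2\pi)^{(n-1)/2}\prod_jw(q_j)}{Z\,|D|^{1/2}\,|v_0-u|^{a_0}\,|v_0+u|^{b_0}} . \tag{22}
$$

We now discuss the consequences.

*The sound line.* At $\omega=v_0|k|$ the sum in (20) is empty. The spectral function has derivatives of every order there, at any coupling strength and without any assumption of nondegeneracy. This answers the question of Refs. [8,9]. For attractive interactions, $v>v_0$, the sound line is the lower edge of the spectrum, and $\rho$ vanishes there faster than any power.

*Absence of divergences.* The stationary point for $n=1$ is always nondegenerate, so $I_1=O(|t|^{-1-\alpha})$ locally uniformly in $k$. For $\alpha>0$, $MW$ is therefore the transform of a continuous function. The terms $2\le n\le N$ in (16) are convolutions of this function with compactly supported finite measures. Hence for $\alpha>0$ the spectral function is *continuous for all* $k\ne0$ and $\omega<\Omega$, even at degenerate clusters.

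*The threshold.* Let $v(q)$ be strictly decreasing, as for the repulsive examples of Sec. II, and let $\varepsilon(k)<\Omega$. Any collection of bosons with total momentum $k$ has energy at least $\varepsilon(k)$. This is clear if some $|q_j|\ge|k|$. Otherwise

$$
\sum_j|q_j|\,v(|q_j|)>v(|k|)\sum_j|q_j|\ge\varepsilon(k).
$$

The only cluster at this edge is the single boson, for which $\lambda=0$. Since $\rho_{\rm reg}$ must vanish for $y<0$, it is $O(y^m)$. With $u=\varepsilon'(k)$ we obtain, for either sign of $k$ with $w(k)\neq0$,

$$
\rho(k,\omega)=\frac{\mathcal N\,w(k)\;\Theta(y)\,y^{\alpha}\,[1+O(y)]}{\Gamma(1+\alpha)\,(v_0-u)^{1+\alpha/2}\,(v_0+u)^{\alpha/2}},\qquad y=\omega-\varepsilon(k). \tag{23}
$$

Equation (20) may be differentiated, so $d\ln\rho/d\ln y\to\alpha$. This is a power law in the strict sense defined in Ref. [9]. Its exponent differs from both standard values, $\alpha/2-1$ for $k>0$ and $\alpha/2$ for $k<0$. For $g_2=0$ and $\varepsilon=v_0q-cq^3$, Eq. (23) gives a step of height $1/(3ck^3)$, in agreement with Ref. [10].

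*The full sequence.* Suppose that $\varepsilon''\neq0$ on $(0,|k|]$ and that $\varepsilon(k)$ and $v_0|k|$ lie below $\Omega$. Both conditions hold for small $k$. Every cluster then consists of $n$ equal momenta $k/n$, and with $u_n=\varepsilon'(k/n)$ we find

$$
E_n=n\,\varepsilon(k/n),\qquad
A_n=\frac{\mathcal N\,w(k/n)^n\,\big(2\pi/|\varepsilon''(k/n)|\big)^{(n-1)/2}}{n!\,\sqrt n\;|v_0-u_n|^{a_0}\,|v_0+u_n|^{b_0}} . \tag{24}
$$

Here $\nu=n-1$ for concave $\varepsilon$ and $\nu=0$ for convex $\varepsilon$. The $E_n$ are distinct and accumulate at $v_0|k|$. For $k>0$ every $A_n$ is positive, so each $E_n$ is a true singularity. Away from the $E_n$ and their limit point, $\rho$ is smooth for $\omega<\Omega$.

*Small momenta.* For $k\searrow0$ the sequence contracts into an interval of width $|c|k^r$. Appendix B shows that for $\alpha>0$

$$
k^{\,r(1-b_0)-b_0}\,\rho(k,v_0k+k^rz)\;\longrightarrow\;
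\frac{\mathcal N\,\big\langle\,\Theta(z+cY)\,(z+cY)^{b_0-1}\big\rangle_{1+b_0}}{(2v_0)^{b_0}\,\Gamma(1+b_0)\,\Gamma(b_0)},\qquad Y=\sum_iP_i^{\,r}, \tag{25}
$$

as measures in $z$. Apart from scale factors, this line shape depends only on $\alpha$, $r$ and the sign of $c$. Since $0<Y\le1$, it reduces to the standard law $z^{\alpha/2-1}$ for $z\gg|c|$. The standard law thus describes the tail of the peak.

## V. EXTENSION TO ELECTRONS WITH SPIN

For a spin independent interaction, the charge bosons are described by (1) with doubled couplings, while the spin bosons keep the velocity $v_F$. By Eq. (51) of Ref. [6], we now have $a=(1+s^2)/2$, $b=s^2/2$ and again $\alpha=2b_0$. Equation (5) acquires the extra factor

$$
[0+i(v_Ft-x)]^{-1/2}=\int_0^\infty\frac{dp}{\sqrt{\pi p}}\;e^{ip(x-v_Ft)}, \tag{26}
$$

where $p$ is the total momentum of the spin bosons. As before, we may cut off the region $v_Fp>\Omega$ smoothly.

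We assume $v_0\ne v_F$ and exclude the points at which a cluster (12) has $u=v_F$. We add to the partition of unity a function $\chi_s$ equal to one near $u=v_F$. Its support is chosen to avoid those of $\chi_\pm$ and the velocities of all clusters at $(k_0,\omega_0)$.

Away from $u=v_F$, the factor (26) is a symbol of order $-1/2$. It can be absorbed into the curly bracket of (15) and into $M$. The order of $M$ is still $-(a_0+b_0+1/2)=-1-\alpha$. The charge clusters therefore contribute as in (20), with the *same* exponent $\mu$ and the replacements

$$
A\to A\,|v_F-u|^{-1/2},\qquad \lambda\to\lambda+\tfrac12\Theta(u-v_F). \tag{27}
$$

For the remaining directions, let $T(k,\omega)$ be the inverse transform of $\mathcal N\chi_s\Phi_a(x,t)\Phi_b(-x,t)$. The argument following (16), with $\chi_s$ in place of $\chi_0$, shows that $T$ is smooth near $(k_0,\omega_0)$. Its contribution to $\rho$ is

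$$
\int dp\,(\pi p)^{-1/2}\,T(k-p,\omega-v_Fp).
$$

Sufficiently small $p$ thus contribute a smooth function and can be removed by a smooth cutoff. In what remains, $p$ is one more integration variable in (17), with energy $v_Fp$ and smooth weight $(\pi p)^{-1/2}$. The symbol now has order $-1/2-\alpha$.

The stationary points are *mixed clusters*. They consist of $n\ge0$ charge bosons with $\varepsilon'(q_j)=v_F$ and a spin momentum $p=k-\sum q_j>0$. Their energies are

$$
E(k)=v_Fk+\sum_j[\varepsilon(q_j)-v_Fq_j].
$$

The determinant (13) reduces to $D=\prod_j\varepsilon''(q_j)$, and $\nu$ counts the negative $\varepsilon''(q_j)$. For $D\neq0$, the calculation leading to (18) gives further terms in (20), with

$$
\mu=\alpha+\frac{n-1}2,\qquad\lambda=\frac\nu2+a_0\Theta(v_F-v_0),\qquad
A=\frac{\mathcal N\,(2\pi)^{n/2}\prod_jw(q_j)}{Z\sqrt{\pi p|D|}\;|v_0-v_F|^{a_0}(v_0+v_F)^{b_0}} . \tag{28}
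$$

The term $n=0$ is the familiar spin singularity $|\omega-v_Fk|^{\alpha-1/2}$ [4,5], which therefore survives. The terms $n\ge1$ are satellites parallel to it. They continue to finite $k$ the features found for $k\to\infty$ in Ref. [7].

No mixed cluster lies on the sound line. For $n=0$ this follows from $v_F\neq v_0$. For $n\ge1$, the difference $v_F-v_0=\varepsilon'(q_j)-v_0$ has the same sign as $v-v_0$. The standard charge singularity at $v_0k$ is thus absent here as well.

As an example, take a repulsive interaction and small $k>0$, so that $v_F<u=\varepsilon'(k)<v_0$. The one-boson term has $\mu=\alpha$ and $\lambda=1/2$. For $0<\alpha<1/2$ it is a peak of finite height at $\varepsilon(k)$, with a cusp proportional to

$$
-|y|^\alpha\,[\Theta(-y)+\Theta(y)\cos\pi\alpha].
$$

For the $g_4$-model it becomes

$$
\rho(k,\omega)\simeq\frac{\ln\big(1/|\omega-\varepsilon(k)|\big)}{2\pi k\sqrt{(v_0-u)(u-v_F)}} . \tag{29}
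$$

The inverse square root divergence at $v_0k$ in Eq. (54) of Ref. [6] is replaced by a logarithmic divergence at the boson energy.

Finally, for the spin dependent interactions of Ref. [9], the factor (26) is replaced by a second product of the form (5), built from the spin dispersion. Suppose that both dispersions satisfy (3) and have different sound velocities. For small $Q$ their ranges of group velocities are disjoint. By (14), each sector is then a symbol in the directions where the other has stationary points.

The derivation of Sec. IV now applies with four narrow cones instead of two. In this energy window both sound lines are regular. The singularities lie at $n\varepsilon_c(k/n)$ and $n\varepsilon_s(k/n)$, with exponents $\alpha+(n-1)/2$, where $\alpha=s_c^2(0)+s_s^2(0)$.

## VI. SUMMARY

For a generic smooth interaction, the spectral function of the Luttinger model has no power law singularity at the charge sound line when $k\neq0$. It does have power law singularities, with logarithms at some integer exponents, wherever bosons of equal group velocity can carry the momentum and energy. Their positions and amplitudes depend on the whole function $g_{2,4}(q)$, but their exponents depend only on $\alpha$. In the repulsive spinless model, the threshold exponent at every momentum covered by (4) is $\alpha$ itself, the exponent of the momentum integrated spectrum.

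We have not determined the form of the singularities at degenerate clusters or at the end points of the spin satellites, nor treated energies beyond the range allowed by (4). The fermion dispersion was taken to be exactly linear. Band curvature couples the bosons and can change threshold exponents [11], which must be kept in mind in comparisons with experiment.

## APPENDIX A

We prove (14). Write $(x,t)=\tau(\hat x,\hat t)$ with a unit vector $(\hat x,\hat t)$ in the given cone. The function $\xi(q)=q\hat x-\varepsilon(q)\hat t$ has no stationary point on $[0,\delta]$. We may assume $\xi'>0$, since the other case follows by complex conjugation.

We use $\xi$ as the integration variable and write $h(q)\,dq/q=\tilde h(\xi)\,d\xi/\xi$. The function $\tilde h=h\,\xi/(q\xi')$ is real, compactly supported, and smooth in $\xi\geq0$ and in the direction. It satisfies $\tilde h(0)=h_0$.

A small lower limit $\eta$ in $q$ corresponds to $\eta\,\xi'(0)+O(\eta^2)$ in $\xi$. Letting $\eta\to0$ in (6) therefore gives

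$$
\begin{aligned}
\ln\Phi_h&=-h_0\ln\xi'(0)+\int_0^\infty\frac{d\xi}{\xi}\big[\tilde h(\xi)e^{i\tau\xi}-h_0e^{-\xi}\big]\\
&=-h_0\ln\big[(1-i\tau)\,\xi'(0)\big]+\int_0^\infty d\xi\,f(\xi)\,e^{i\tau\xi},
\end{aligned}\tag{A1}
$$

where $f=(\tilde h-h_0e^{-\xi})/\xi$ is real, smooth and exponentially decreasing.

Repeated integration by parts expands the last integral as $\sum_{l\ge0}f^{(l)}(0)(i/\tau)^{l+1}$. The expansion is uniform on the closed cone. It may be differentiated with respect to $\tau$ and the direction, because the derivatives are integrals of the same type. Since

$$
(1-i\tau)\,\xi'(0)=i(v_0t-x)\,(1+i/\tau),
$$

exponentiating (A1) gives both the symbol estimates and (14).

## APPENDIX B

We first show that degenerate clusters are exceptional when $\varepsilon$ is real analytic on $(0,Q]$. Fix $n$.

If at least two of the $\varepsilon''(q_j)$ vanish, then $u$ belongs to a countable set. So do all the $q_j$, and hence so does $k$.

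Otherwise the equations $\varepsilon'(q_1)=\dots=\varepsilon'(q_n)$ locally define a smooth curve, whose tangent vector has components $\prod_{i\ne j}\varepsilon''(q_i)$. The derivative of $k=\sum q_j$ along this vector is $D$. By Sard's theorem, the values of $k$ at which $D=0$ have measure zero. Taking the union over $n$ proves the claim.

We now prove (25). Let $K$ be the total momentum carried by the left moving bosons, in absolute value. Equations (5) and (7) give, for $k>0$,

$$
\rho(k,\omega)=\frac{\mathcal N}{\Gamma(1+b_0)\Gamma(b_0)}\int_0^\infty dK\,(k+K)^{b_0}K^{b_0-1}\Big\langle X\,\delta\Big(\omega-\sum_i\varepsilon(q_i)-\sum_i\varepsilon(q_i')\Big)\Big\rangle . \tag{B1}
$$

Here $q_i=(k+K)P_i$ and $q_i'=KP_i'$, where $P$ and $P'$ are independent Poisson-Dirichlet sequences with parameters $1+b_0$ and $b_0$. The weight is

$$
X=\prod_i\frac{a(q_i)}{a_0}\prod_i\frac{b(q_i')}{b_0}.
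$$

We integrate (B1) against a continuous, compactly supported function $\varphi(z)$ of $z=(\omega-v_0k)/k^r$. On its support $\omega=O(k)$. Since $v$ is bounded below, this forces $K=O(k)$. By (3),

$$
z=\frac{2v_0K}{k^r}-\frac{c}{k^r}\Big[\sum_iq_i^{\,r}+\sum_iq_i'^{\,r}\Big]+O(k). \tag{B2}
$$

The second term is bounded, so $\xi=2v_0K/k^r$ is confined to a fixed bounded interval. On this interval $K/k\to0$, $X\to1$ and $z\to\xi-cY$, uniformly in $P$ and $P'$. Dominated convergence gives

$$
k^{\,r(1-b_0)-b_0}\int dz\,\varphi(z)\,\rho(k,v_0k+k^rz)\;\to\;\frac{\mathcal N\int_0^\infty d\xi\,\xi^{b_0-1}\,\langle\varphi(\xi-cY)\rangle_{1+b_0}}{(2v_0)^{b_0}\,\Gamma(1+b_0)\,\Gamma(b_0)},
$$

which is (25).
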